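\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LB}{\mathcal{L}(\bar B)}
\newcommand{\Nb}{N_{[\,]}}

\begin{document}

\title{A Short Proof of the Convergence Rate for Point Processes with Many Covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sancetta (2018) gave a convergence rate for the likelihood estimator of an additive log-intensity under an $l_1$ constraint. A short, self-contained proof is presented. It consists of a likelihood identity, a Chernoff bound and a single union bound, and it quotes no maximal inequality. When the radius of the constraint is bounded, the theorem is obtained as stated, with no added assumption. When the radius is unbounded, the original statement is shown to be false. In that case the same proof gives the stated rate in Kullback--Leibler and Hellinger loss. The squared error of the log-intensity then needs an extra factor of the order of the radius, and this factor is sharp.
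\end{abstract}

\section{Introduction}

Think of a trader who follows several order books and has to forecast the next transaction. There is only one history to learn from, and the candidate predictors may outnumber the transactions in it. Sancetta (2018) studied this problem for a counting process $N$ with compensator
\begin{equation}\label{eq:intensity}
\Lambda(t)=\int_0^t \exp\{g_0(X(s))\}\,ds,
\end{equation}
where $X$ is a $K$ dimensional covariate process. The unknown $g_0$ is estimated from data on $[0,T]$ by maximizing the likelihood over an $l_1$ ball of radius $\bar B$, generated by a possibly uncountable dictionary. His main result (Theorem 1; numbering refers to the arXiv version) bounds the squared error by an approximation error plus a term of order $\bar BH/\sqrt T$. Here, $H$ is $\sqrt{\ln K}$ plus the largest entropy integral attached to a single covariate.

This paper gives an elementary proof. It rests on the following observation. Suppose that $|h|\le1$ and $\Lambda(T)\le v$. The integral $\int_0^Th\,d(N-\Lambda)$ obeys a Gaussian tail bound for deviations up to order $v$. On the event $\{N(T)\le2v\}$, which does not depend on $h$, larger deviations are impossible. On this one event, the Gaussian bound therefore holds at every level, and an ordinary union bound controls the whole dictionary.

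The scope of the results is as follows: 1.\ for bounded $\bar B$, the original theorem is proved in full, allowing for growing dimension and entropy, misspecification and approximate maximization; 2.\ for arbitrary $\bar B$, the same rate is proved in Kullback--Leibler loss, which dominates the Hellinger loss used in the original proof; 3.\ for every unbounded $\bar B$ compatible with its hypotheses, the original statement about the squared error is disproved and replaced by a sharp one.

\subsection{Relation to the Literature}

The only earlier proof of which I am aware is Sancetta's. It starts from a Hellinger inequality of van de Geer (1995) and passes from the $l_1$ ball to the dictionary, a step retained here. It then quotes Nishiyama's maximal inequality for martingales with jumps (see Nishiyama, 2000, Theorem 2.5). That inequality carries most of the difficulty: it is proved by chaining along nested partitions, with a truncation at each level. Ga\"iffas and Guilloux (2009) also rely on adaptive truncation, together with generic chaining, for independent copies of a counting process. Such tools cover square mean brackets. The theorem assumes uniform brackets, and for these no truncation is needed.

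The individual ingredients used below are classical. The Kullback--Leibler basic inequality is standard for the Lasso; Lemler (2016) gives a closely related oracle inequality for counting processes and finite dictionaries. Telescoping over dyadic scales is the chaining of Kolmogorov and Dudley (1967). Gaussian bounds for a martingale, on an event where both of its quadratic variations are controlled, appear in Dzhaparidze and van Zanten (2001) and Bercu and Touati (2008). Lemma \ref{lem:tail} is an elementary instance of that principle. Comparisons of Kullback--Leibler and square loss are familiar from self-concordant analysis (Bach, 2010; Lemler, 2016). None of these results is assumed. The only outside facts used are basic ones: a locally bounded predictable process integrated against $N-\Lambda$ gives a local martingale, and a nonnegative local martingale is a supermartingale (e.g., Br\'emaud, 1981).

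\subsection{Likelihood Estimation}

Inside integrals, functions are evaluated at $X(t)$. Let $\phi(u):=e^u-1-u\ge0$, and define
\[
L_T(g):=\int_0^Tg\,dN-\int_0^Te^g\,dt,\quad
D_T(g):=\int_0^T\phi(g-g_0)\,d\Lambda,\quad
M(h):=\int_0^Th\,(dN-d\Lambda).
\]
These are the log-likelihood, the empirical Kullback--Leibler divergence and the noise. All are defined path by path. Since $d\Lambda=e^{g_0}dt$,
\begin{equation}\label{eq:identity}
L_T(g)-L_T(g_0)=M(g-g_0)-D_T(g).
\end{equation}

\subsection{Outline of the Paper}

Section \ref{sec:model} recalls the model. Section \ref{sec:results} states the theorem, shows its sharpness and compares it with the original. Section \ref{sec:conclusion} concludes. Proofs are in the supplementary material, where Sections \ref{sec:lemmas} and \ref{sec:proof} contain the entire proof of the main theorem.

\section{The Model}\label{sec:model}

\subsection{Representation for Additive Functions}

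For $k\le K$, let $\Theta_k$ be a nonempty set of measurable functions of the $k^{th}$ covariate, and put $\Theta:=\bigcup_k\Theta_k$. Given weights $w_\theta>0$, the parameter space is
\[
\LB:=\Big\{\sum_{\theta\in\Theta}b_\theta\theta:\ \sum_{\theta\in\Theta}w_\theta|b_\theta|\le\bar B\Big\}.
\]
Each sum has at most countably many nonzero terms. Write $P$ for the law of $X(0)$ and $|\cdot|_\infty$ for the $L_\infty(P)$ norm. An $\epsilon$-bracket is a set $\{\theta:\theta_L\le\theta\le\theta_U\}$, where $\theta_L,\theta_U$ are measurable and $|\theta_U-\theta_L|_\infty\le\epsilon$. Let $\Nb(\epsilon,\Theta_k)$ be the least number of $\epsilon$-brackets covering $\Theta_k$. Set
\[
J_k:=\int_0^1\sqrt{\ln(1+\Nb(\epsilon,\Theta_k))}\,d\epsilon,\qquad
H:=\sqrt{\ln K}+\max_{k\le K}J_k,\qquad
\delta:=\inf_{g\in\LB}|g-g_0|_\infty .
\]

\subsection{The Goal}

Besides $D_T$, the losses to be bounded are the square loss and the Hellinger loss,
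\[
|g-g_0|_{\lambda,T}^2:=\frac1T\int_0^T(g-g_0)^2\,d\Lambda,\qquad
d_T^2(g,g_0):=\frac12\int_0^T\big(e^{g/2}-e^{g_0/2}\big)^2dt .
\]
Limits are taken as $T\to\infty$, and $K$, $\Theta$ and $\bar B$ may vary with $T$. Statements about quantities that might not be measurable are meant in outer probability.

\section{Consistency of the Estimator}\label{sec:results}

\subsection{Conditions}

The following are implied by Conditions 1--3 in Sancetta (2018).

\begin{condition}[Stochastic Restrictions]\label{c1}
The process $X$ is stationary and predictable, with values in $\mathcal X\subseteq\mathbb R^K$, $K\ge2$. The counting process $N$ starts at zero and has compensator \eqref{eq:intensity}.
\end{condition}

\begin{condition}[Parameter Space Restrictions]\label{c2}
Each $J_k$ is finite. For finite constants $\bar\theta$, $\bar g_0$ and $\underline w>0$ that do not depend on $T$, we have $|g_0|_\infty\le\bar g_0$ and, for every $\theta\in\Theta$, $\sup_{\mathcal X}|\theta|\le\bar\theta$ and $w_\theta\ge\underline w$.
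\end{condition}

\begin{condition}[Estimator Restrictions]\label{c3}
With probability tending to one, $g_T\in\LB$. Moreover, $L_T(g_T)\ge\sup_{g\in\LB}L_T(g)-\eta_T$, where $0\le\eta_T=O_p(T/r_T^2)$ and $r_T$ is as in \eqref{eq:rate}.
\end{condition}

\subsection{Consistency Results}

Hypothesis \eqref{eq:rate} below is the original one, written for the reciprocals.

\begin{theorem}\label{thm:main}
Let $r_T>0$ satisfy
\begin{equation}\label{eq:rate}
\frac{\bar BH}{\sqrt T}+\delta^2=O(r_T^{-2}),
\end{equation}
and let Conditions \ref{c1}, \ref{c2} and \ref{c3} hold. If $\bar B$ is bounded, then
\begin{equation}\label{eq:original}
|g_T-g_0|_{\lambda,T}=O_p(r_T^{-1}).
\end{equation}
Whether or not $\bar B$ is bounded,
\begin{equation}\label{eq:KL}
2d_T^2(g_T,g_0)/T\le D_T(g_T)/T=O_p(r_T^{-2})
\end{equation}
and
\begin{equation}\label{eq:square}
|g_T-g_0|_{\lambda,T}^2=O_p\big((1+\bar B)\,r_T^{-2}\big).
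\end{equation}
\end{theorem}

A finite sample version is given in \eqref{eq:finite}. The factor $1+\bar B$ is due only to very negative values of $g_T$, so a floor removes it.

\begin{corollary}\label{cor:floor}
Under the hypotheses of Theorem \ref{thm:main}, with $\bar B$ arbitrary, and for any constant $c\ge\bar g_0$,
\[
|\max\{g_T,-c\}-g_0|_{\lambda,T}=O_p(r_T^{-1}).
\]
If $\sup_{\mathcal X}\max\{-g_T,0\}=O_p(1)$, then $g_T$ itself satisfies \eqref{eq:original}.
\end{corollary}

\subsection{Optimality}

Sancetta (2018) asserts \eqref{eq:original} for nondecreasing $r_T$ without requiring $\bar B$ to be bounded. The next result shows that this is not possible, and that \eqref{eq:square} is the right replacement.

\begin{theorem}\label{thm:sharp}
Let $T$ run through the positive integers. Take any nondecreasing $r_T>0$, any $\bar B$ with $\bar Br_T^2=O(\sqrt T)$, and any $a_T\ge1$ with $\limsup_T\bar B/a_T=\infty$. There are a process and a dictionary, neither depending on $T$, with $K=2$ and $g_0=0$, and an estimator $g_T$, such that \eqref{eq:rate} and Conditions \ref{c1}--\ref{c3} hold, but $|g_T-g_0|_{\lambda,T}^2$ is not $O_p(a_Tr_T^{-2})$.
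\end{theorem}

The restriction $\bar Br_T^2=O(\sqrt T)$ is already part of \eqref{eq:rate}. Taking $a_T=1$, it follows that \emph{the original statement is valid exactly when $\bar B$ is bounded}. The choice $\bar B=r_T^2=T^{1/4}$ also contradicts Corollary 1 in Sancetta (2018). Insisting on exact maximization does not restore the theorem.

\begin{proposition}\label{prop:exact}
Let $\bar B=r_T^2=T^{1/4}$. There is a model satisfying \eqref{eq:rate} and Conditions \ref{c1} and \ref{c2}, with a dictionary of two functions depending on $T$, in which the exact maximizer of $L_T$ over $\LB$ violates \eqref{eq:original}.
\end{proposition}

\subsection{Remarks on Conditions}

The original theorem also assumes that $X$ is ergodic, that $r_T$ is nondecreasing, and that the best approximation to $g_0$ has a finite $l_1$ radius. Theorem \ref{thm:main} uses none of this. Both counterexamples satisfy all three assumptions.

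Two steps of the original proof cannot be retained. The first is its Lemma 3, which converts Hellinger loss into square loss through $(e^{u/2}-1)^2\ge u^2/4$. This fails for every $u<0$, and no positive constant in place of $1/4$ works as $u\to-\infty$. That is where the factor $1+\bar B$ is missed.

The second step bounds the entropy integral of $\Theta$ by a multiple of $H$, by moving $\max_k$ outside an integral. In general there is no such bound.

\begin{example}
Let each covariate be uniform on $(0,1]$. Let $\Theta_k$ consist of the functions with values in $\{0,2^{-k}\}$ that are constant on each of $4^k$ equal intervals. Then $\Nb(\epsilon,\Theta_k)$ is $2^{4^k}$ for $\epsilon<2^{-k}$, and one otherwise. Hence $H\le\sqrt{\ln K}+2$. However, each range $2^{-k-1}<\epsilon<2^{-k}$ contributes at least $\frac12\sqrt{\ln2}$ to the entropy integral of $\Theta$, which is thus at least $\frac K2\sqrt{\ln2}$.
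\end{example}

Lemma \ref{lem:max} obtains the stated complexity $H$ because it approximates each function within its own class $\Theta_k$.

\section{Concluding Remarks}\label{sec:conclusion}

With uniform brackets, a bound on the number of jumps does the work of adaptive truncation. The argument also covers sampling up to the $n^{th}$ jump time $T_n$. Lemmas \ref{lem:tail} and \ref{lem:max} and inequality \eqref{eq:finite} are unchanged if all integrals end at a stopping time $\tau\le T$. Take $T=2ne^{\bar g_0}$ and $\tau=\min\{T_n,T\}$. By Chebyshev's inequality for $N-\Lambda$, the probability that $ne^{-\bar g_0}/2\le T_n\le T$ tends to one. Hence the rates hold with $n$ in place of $T$.

\part*{Supplementary Material}
\setcounter{section}{0}\renewcommand{\thesection}{A.\arabic{section}}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}

\section{Proofs of Results}

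\subsection{Preliminary Lemmas and Notation}\label{sec:lemmas}

If $P(A)=0$, stationarity gives $\int_0^T1_A\,dt=0$ almost surely, and so $\E\int_0^T1_A\,dN=\E\int_0^T1_A\,d\Lambda=0$. Thus, outside one null event, countably many $L_\infty(P)$ bounds may be used pointwise inside integrals. This is done for $g_0$, for the bracket widths, and for a sequence approaching the infimum $\delta$.

Put
\[
v:=Te^{\bar g_0},\qquad \mathcal E:=\{N(T)\le2v\},\qquad Z:=\sup_{\theta\in\Theta}|M(\theta)|.
\]
Since $\Lambda(T)\le v$,
\begin{equation}\label{eq:trivial}
|h|\le\epsilon\quad\text{implies}\quad|M(h)|\le3v\epsilon\quad\text{on }\mathcal E.
\end{equation}
With $u^-:=\max\{-u,0\}$, we also have
\begin{equation}\label{eq:phi}
\frac{u^2}{2+u^-}\le\phi(u)\le\frac{u^2}2e^{|u|}\quad(u\in\mathbb R),\qquad\phi(u)\le u^2\quad(|u|\le1).
\end{equation}
These follow from the power series of $\phi$, except for the lower bound at $u=-a<0$. For that case, note that $(2+a)\phi(-a)-a^2=(2+a)e^{-a}+a-2$ vanishes at zero and has derivative $1-(1+a)e^{-a}\ge0$.

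\begin{lemma}\label{lem:tail}
For any nonrandom measurable $h$ with $|h|_\infty\le1$ and any $y>0$,
\[
\Pr\big(|M(h)|>3y\sqrt v,\ \mathcal E\big)\le2e^{-2y^2}.
\]
Moreover, $\Pr(\mathcal E^c)\le e^{-v/4}$.
\end{lemma}

\begin{proof}
For $|s|\le1$, let $Y(t):=\exp\{\int_0^tsh\,dN-\int_0^t(e^{sh}-1)\,d\Lambda\}$. Checking at and between the jumps gives $dY=Y(t-)(e^{sh}-1)(dN-d\Lambda)$. So $Y$ is a nonnegative local martingale and $\E Y(T)\le1$. By \eqref{eq:phi}, $\ln Y(T)=sM(h)-\int_0^T\phi(sh)\,d\Lambda\ge sM(h)-s^2v$. Therefore
\[
\E e^{sM(h)}\le e^{s^2v}.
\]
If $y\le\sqrt v$, Markov's inequality with $s=\pm y/\sqrt v$ gives the bound $2e^{y^2-3y^2}$. If $y>\sqrt v$, the event cannot occur, by \eqref{eq:trivial}. Finally, $M(1)>v$ on $\mathcal E^c$, so $s=1/2$ gives $\Pr(\mathcal E^c)\le e^{v/4-v/2}$.
\end{proof}

\begin{lemma}\label{lem:max}
For any $z>0$, outside an event of probability at most $2e^{-2z^2}+e^{-v/4}$,
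\[
Z\le6(\bar\theta+2)\sqrt v\,(H+1+z).
\]
\end{lemma}

\begin{proof}
For $k\le K$ and $j\ge0$, fix a cover of $\Theta_k$ by $n_{kj}:=\Nb(2^{-j},\Theta_k)$ brackets of width at most $2^{-j}$. For $\theta\in\Theta_k$, let $\theta_j$ be the lower end of one of these that contains $\theta$, and let $\theta_{-1}:=0$. Then $0\le\theta-\theta_j\le2^{-j}$ for $j\ge0$, so
\[
|\theta_j-\theta_{j-1}|_\infty\le C2^{-j},\qquad C:=\bar\theta+2.
\]
As $\theta$ ranges over $\Theta_k$, there are at most $n_{kj}^2$ such differences at level $j$, because $n_{kj}$ is nondecreasing in $j$. Apply Lemma \ref{lem:tail} to each difference, divided by $C2^{-j}$, with
\[
y_{kj}:=\sqrt{\ln K}+\sqrt{\ln n_{kj}}+j+z.
\]
Since $y_{kj}^2\ge\ln K+\ln n_{kj}+j+z^2$, the exceptional probabilities add up to at most
\[
\sum_{k\le K}\sum_{j\ge0}2n_{kj}^2e^{-2y_{kj}^2}\le\frac{2e^{-2z^2}}K\sum_{j\ge0}e^{-2j}\le2e^{-2z^2}.
\]
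Work on the remaining part of $\mathcal E$. By \eqref{eq:trivial}, $M(\theta_j)\to M(\theta)$. Hence, for every $k$ and every $\theta\in\Theta_k$,
\[
|M(\theta)|\le\sum_{j\ge0}|M(\theta_j-\theta_{j-1})|
\le3C\sqrt v\sum_{j\ge0}2^{-j}y_{kj}
\le6C\sqrt v\,\big(\sqrt{\ln K}+J_k+1+z\big).
\]
The last step uses $\sum_j2^{-j}=\sum_jj2^{-j}=2$ and $\sum_j2^{-j}\sqrt{\ln n_{kj}}\le2J_k$. The latter holds because $n_{kj}\le\Nb(\epsilon,\Theta_k)$ for $2^{-j-1}<\epsilon\le2^{-j}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Work on the event $\{g_T\in\LB\}$, whose probability tends to one. The series defining any $g\in\LB$ converges uniformly, so $|M(g)|\le\bar BZ/\underline w$. By \eqref{eq:identity} and Condition \ref{c3}, for every $g\in\LB$,
\begin{equation}\label{eq:basic}
D_T(g_T)\le D_T(g)+M(g_T-g)+\eta_T\le D_T(g)+2\bar BZ/\underline w+\eta_T.
\end{equation}
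Let $g$ run through a sequence with $|g-g_0|_\infty\to\delta$. By \eqref{eq:phi}, $\limsup D_T(g)\le v\delta^2e^\delta/2$, and $\delta\le\bar g_0$ because $0\in\LB$. Hence, outside the exceptional event of Lemma \ref{lem:max},
\begin{equation}\label{eq:finite}
\frac{D_T(g_T)}T\le\frac{e^{2\bar g_0}}2\,\delta^2+\frac{12(\bar\theta+2)e^{\bar g_0/2}}{\underline w}\,\frac{\bar B(H+1+z)}{\sqrt T}+\frac{\eta_T}T.
\end{equation}
As $H\ge\sqrt{\ln2}$ and $v\to\infty$, \eqref{eq:rate} yields $D_T(g_T)/T=O_p(r_T^{-2})$. The inequality in \eqref{eq:KL} follows from $\phi(u)-(e^{u/2}-1)^2=2\phi(u/2)\ge0$. Finally, the lower bound in \eqref{eq:phi} shows that, for any bounded $g$,
\begin{equation}\label{eq:convert}
|g-g_0|_{\lambda,T}^2\le\Big(2+\bar g_0+\sup_{\mathcal X}g^-\Big)\frac{D_T(g)}T.
\end{equation}
Since $\sup_{\mathcal X}|g_T|\le\bar B\bar\theta/\underline w$, this gives \eqref{eq:square}, and hence \eqref{eq:original} for bounded $\bar B$.\qed

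\subsection{Proof of Theorem \ref{thm:sharp}}

Let $U$ be uniform on $(0,1]$, and let $X_1(t)=X_2(t)$ be the representative in $(0,1]$ of $U+t$ modulo one. This process is stationary, ergodic and left continuous. For integer $T$ and $p\in[0,1]$, we have $\int_0^T1\{X_1(t)\le p\}\,dt=Tp$. Let $N$ be an independent Poisson process of rate one, so that $g_0=0$ and $\delta=0$.

Choose integers $t_1<t_2<\cdots$ such that, at $T=t_j$,
\[
\bar B/a_T\ge j^3\qquad\text{and}\qquad p_j:=1/(\bar Br_T^2)\le1.
\]
This is possible because $a_T\ge1$ and $r_T\ge r_1>0$. Use unit weights and
\[
\psi_j(x):=j^{-1}1\{x_1\le p_j\},\qquad\Theta_1:=\{\psi_j:j\ge1\},\qquad\Theta_2:=\{0\}.
\]
The bracket $[0,\epsilon]$ contains every $\psi_j$ with $j\ge1/\epsilon$, so $\Nb(\epsilon,\Theta_1)\le1+1/\epsilon$. Thus $H$ is a finite constant, and \eqref{eq:rate} and Conditions \ref{c1} and \ref{c2} hold.

Set $g_T:=-\bar B\psi_j$ if $T=t_j$, and $g_T:=0$ for all other $T$. Since $\phi(-a)\le a$ for $a\ge0$, we have $D_T(g_T)\le T/r_T^2$. By \eqref{eq:identity}, the fact that $D_T\ge0$, and Lemma \ref{lem:max},
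\[
\sup_{g\in\LB}L_T(g)-L_T(g_T)\le2\bar BZ+D_T(g_T)\le O_p(\bar B\sqrt T)+T/r_T^2=O_p(T/r_T^2).
\]
So Condition \ref{c3} holds. However, at $T=t_j$,
\[
|g_T-g_0|_{\lambda,T}^2=\frac{\bar B^2p_j}{j^2}=\frac{\bar B}{j^2r_T^2}\ge j\,a_Tr_T^{-2}.
\]
This proves the theorem.\qed

\subsection{Proof of Corollary \ref{cor:floor}}

The function $\max\{g_T,-c\}$ lies between $g_T$ and $g_0$, and $\phi$ is monotone on each side of its minimum at zero. Hence $D_T(\max\{g_T,-c\})\le D_T(g_T)$. Both claims now follow from \eqref{eq:KL} and \eqref{eq:convert}.\qed

\subsection{Proof of Proposition \ref{prop:exact}}

Keep $X$ as in the proof of Theorem \ref{thm:sharp}, and let $N$ be an independent Poisson process of rate $e$, so that $g_0=1$. For integer $T\ge2$, put $\epsilon:=T^{-1/8}$, $p:=T^{-5/8}$ and
\[
f(x):=1\{x_1>p\}-\bar B\,1\{x_1\le p\},\qquad\Theta_1:=\{f/\bar B\},\qquad\Theta_2:=\{(1-\epsilon)/\bar B\},
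\]
with unit weights. Then $\bar\theta=1$, $H$ is constant and $\delta\le\epsilon$, so \eqref{eq:rate} holds. By compactness, an exact maximizer exists. Write it as $g_T=a(1-\epsilon)+bf$ with $|a|+|b|\le1$.

Both $M(f)$ and $M(1-\epsilon)$ have mean zero and variance at most $eT(1+\bar B^2p)\le2eT$. Hence $\bar BZ=O_p(\sqrt T)$. Also, $D_T(f)\le eTp(\bar B+1)=O(T^{5/8})$. By \eqref{eq:basic} with $g=f$ and $\eta_T=0$,
\[
D_T(g_T)=O_p(T^{5/8}).
\]
If $b\le1/2$, then $g_T\le(1-b)(1-\epsilon)+b\le1-\epsilon/2$ on $\{x_1>p\}$. By \eqref{eq:phi}, this forces $D_T(g_T)\ge eT(1-p)\epsilon^2/10$, which is of order $T^{3/4}$. Therefore $\Pr(b>1/2)\to1$. When $b>1/2$, we have $g_T-g_0\le-\bar B/2$ on $\{x_1\le p\}$, and so
\[
r_T^2\,|g_T-g_0|_{\lambda,T}^2\ge\frac e4\,r_T^2\,p\bar B^2=\frac e4\,T^{1/8}\to\infty.
\]
This contradicts \eqref{eq:original}.\qed

\begin{thebibliography}{99}

\bibitem{Bach} Bach, F. (2010). Self-concordant analysis for logistic regression. \emph{Electronic Journal of Statistics} 4, 384--414.

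\bibitem{BT} Bercu, B. and A. Touati (2008). Exponential inequalities for self-normalized martingales with applications. \emph{Annals of Applied Probability} 18, 1848--1869.

\bibitem{Bremaud} Br\'emaud, P. (1981). \emph{Point Processes and Queues: Martingale Dynamics}. Springer.

\bibitem{Dudley} Dudley, R.M. (1967). The sizes of compact subsets of Hilbert space and continuity of Gaussian processes. \emph{Journal of Functional Analysis} 1, 290--330.

\bibitem{DZ} Dzhaparidze, K. and J.H. van Zanten (2001). On Bernstein-type inequalities for martingales. \emph{Stochastic Processes and their Applications} 93, 109--117.

\bibitem{GG} Ga\"iffas, S. and A. Guilloux (2009). Learning and adaptive estimation for marker-dependent counting processes. arXiv:0909.5342.

\bibitem{Lemler} Lemler, S. (2016). Oracle inequalities for the Lasso in the high-dimensional Aalen multiplicative intensity model. \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques} 52, 981--1008. arXiv:1206.5628.

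\bibitem{Nishiyama} Nishiyama, Y. (2000). Weak convergence of some classes of martingales with jumps. \emph{Annals of Probability} 28, 685--712. See also arXiv:0707.4536.

\bibitem{Sancetta} Sancetta, A. (2018). Estimation for the prediction of point processes with many covariates. \emph{Econometric Theory} 34, 598--627. arXiv:1702.05315.

\bibitem{vdG} van de Geer, S. (1995). Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. \emph{Annals of Statistics} 23, 1779--1801.

\end{thebibliography}

\end{document}
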